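\documentclass[a4paper,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{\bf Torsional self-interactions of Dirac fields and the exact solution\\ of the induced neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study three neutrino flavours with the self-interactions induced by torsion, keeping the full non-linearity of the mean-field equations for an isotropic or single-angle ensemble. We find the oscillation probabilities in closed form for monochromatic and for massless neutrinos. For general spectra we determine exactly which couplings admit hidden conservation laws, and we linearize the dynamics in the non-degenerate cases where they do.
\end{abstract}
\maketitle

\section{Introduction}
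Neutrinos produced with one flavour are detected with another. In Pontecorvo's explanation a flavour state is a superposition of mass eigenstates whose phases drift apart \cite{P}, and Wolfenstein, Mikheyev and Smirnov showed that forward scattering on a medium contributes to the same phases \cite{W,MS}. If neutrinos interact among themselves they are their own medium, and this MSW effect becomes intrinsic. It also becomes non-linear, because the medium is what oscillates.

Torsion supplies such an interaction. In the Sciama-Kibble-Einstein-Dirac (SKED) theory it is fixed algebraically by the spin density, and its elimination leaves a four-fermion term \cite{HHKN}. Its effect on oscillations was first estimated by treating it as a given background \cite{DG,AS,ADR}. Fabbri and Vignolo \cite{FV} stressed that the general action contains a free torsion constant $k$ and a free coupling $a$ for each species. For a collinear beam of rest-frame density $N$ they obtained
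\begin{equation}
\Delta\Phi\approx\left(\Delta m^{2}+2kamN\right)\frac{L}{2E}
\label{old}
\end{equation}
from the constant-torsion phase of \cite{ADR}. They also record that the non-linearity had prevented a calculation of the oscillation length for massless neutrinos.

Later work has mostly concerned linear problems, with torsion sourced by ordinary matter \cite{CL,BGL} or prescribed from outside \cite{Cap}. The closest treatment of the self-interaction is that of Ghose and Lahiri \cite{GL}, who integrate the two-flavour equations numerically in a supernova. Equations of the same type describe non-standard neutrino self-interactions, which have been studied numerically and through two-flavour pendulum and stability analyses \cite{BMS,DDS,Ab}. For the flavour-blind weak interaction much more is known: there are exact two-flavour solutions \cite{KS}, and infinitely many conserved Gaudin invariants \cite{PBKY,PBK,FR}. To our knowledge, neither an exact solution nor the fate of these invariants is known for three flavours with unequal couplings.

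Here we obtain both. After deriving the evolution equation, we solve it for monochromatic or massless neutrinos, for all values of the constants of \cite{FV} and any density profile. This gives the probabilities (\ref{prob}), the length (\ref{length}) and the phase (\ref{phase}), which replaces (\ref{old}). We then pass to general spectra, where we bound the error of that phase and prove that the invariants survive precisely when one algebraic relation, (\ref{Xi}), holds between couplings and masses.

\section{SKED Theory}
We use the conventions of \cite{FV}: $W^{\mu}$ is the axial vector dual to torsion, $\bm{\pi}$ is the parity-odd matrix, and $R$ and $\bm{\nabla}_{\mu}$ are torsionless. Collecting three spinors in $\psi$, we take
\begin{equation}
\mathscr{L}=R+\tfrac{1}{128k}W^{2}-\tfrac18\overline{\psi}\bm{\gamma}^{\mu}\bm{\pi}A\psi\,W_{\mu}
-i\overline{\psi}\bm{\gamma}^{\mu}\bm{\nabla}_{\mu}\psi+\overline{\psi}M\psi
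\end{equation}
with $k\neq0$, $M=\mathrm{diag}(m_1,m_2,m_3)$ and $A$ Hermitian. The Lagrangian of \cite{FV} has $A=\mathrm{diag}(a_1,a_2,a_3)$, and a general $A$ also covers couplings that are diagonal in some other basis.

The torsion equation is $W^{\mu}=8k\overline{\psi}\bm{\gamma}^{\mu}\bm{\pi}A\psi$, and substituting it leaves the term $-\frac{k}{2}(\overline{\psi}\bm{\gamma}^{\mu}\bm{\pi}A\psi)^{2}$. The overall sign of $\mathscr{L}$ is opposite to the customary one, so for left-handed neutrinos in flat spacetime the interaction energy is
\begin{equation}
\mathscr{H}=\tfrac{\kappa}{2}(\overline{\nu}\bm{\gamma}^{\mu}A\nu)^{2}+\tfrac{g}{2}(\overline{\nu}\bm{\gamma}^{\mu}\nu)^{2},\qquad\kappa=-k .
\end{equation}
We have added the weak neutral current, with $g=\sqrt2G_F$. The purely torsional model is $g=0$.

We describe the ensemble by flavour density matrices $\rho_{\bf p}$ and $\bar\rho_{\bf p}$, in the mean-field approximation and at leading order in $m/E$. It is a standard result \cite{SR,BMS} that an interaction $\frac{\kappa}{2}(\overline{\nu}\bm{\gamma}^{\mu}A\nu)^{2}$ then gives a neutrino of velocity ${\bf v}$ the potential
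\begin{equation}
\kappa\int\!\frac{d^3p'}{(2\pi)^3}(1-{\bf v}\cdot{\bf v}')
\left\{A\tr[A(\rho_{{\bf p}'}-\bar\rho_{{\bf p}'})]+A(\rho_{{\bf p}'}-\bar\rho_{{\bf p}'})A\right\}.
\label{HF}
\end{equation}
The first term is the mean torsion. The second is the exchange term, which a prescribed background cannot produce.

The correction in (\ref{old}) is $kaL\,m^2/E^2$ times the laboratory density $NE/m$. It corresponds to what is left of the first term when all velocities are equal and $1-v^2=m^2/E^2$. For fermions that all share one spinor-flavour vector $u$, exchange cancels even this remainder. Indeed, with $\Gamma^\mu=\bm{\gamma}^0\bm{\gamma}^\mu\bm{\pi}A$, the mean field applied to $u$ is proportional to $\Gamma_\mu u\,(u^\dagger\Gamma^\mu u)-\Gamma_\mu uu^\dagger\Gamma^\mu u=0$. The leading effect therefore comes from neutrinos whose paths cross.

We consider ensembles in which the angular factor averages to the same value for every neutrino. This is exact for a homogeneous isotropic gas. It is also exact for steady emission from a plane or a sphere at one angle to the normal, uniformly in azimuth, where the average is $\sin^2\vartheta$ for local inclination $\vartheta$. Let $\xi(L)$ be this average times the dilution of the flux after a path $L$. We label neutrinos by $\omega=1/2E$ and antineutrinos by $\omega=-1/2E$, counting the density matrices of the latter with a minus sign. Dropping a multiple of the identity, and writing a dot for $d/dL$, we have
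\begin{gather}
i\dot\rho_\omega=[\omega M^2+\xi V(D),\rho_\omega],\qquad D=\int\rho_\omega\,d\omega,\label{eom}\\
V(D)=gD+\kappa ADA+\kappa A\tr(AD).
\end{gather}
The spectrum may be continuous or consist of lines, and is supported on a bounded set of $\omega$. No further approximation will be made.

For later use we note that
\begin{equation}
i\dot D=\Big[M^2,\int\omega\rho_\omega\,d\omega\Big]+\xi\kappa\,[A,\,DAD+D\tr(AD)],
\label{D}
\end{equation}
so that $\tr(QD)$ is conserved for every diagonal $Q$ commuting with $A$. The total spectrum $\tr\rho_\omega$ is conserved too. A constant $\xi$ can be absorbed in the densities, and then the Hamiltonian in (\ref{eom}) is the gradient of the conserved energy
\begin{equation}
\mathcal{E}=\mathcal{E}_1+\mathcal{E}_2=\int\omega\tr(M^2\rho_\omega)\,d\omega+\tfrac12\tr[DV(D)].
\label{energy}
\end{equation}

\section{Neutrino Oscillations}
The oscillations are described by the unitary matrix $S$ that solves
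\begin{equation}
i\dot S=[\omega M^2+\xi V(D)]S,\qquad S(0)=1.
\label{S}
\end{equation}
If $U$ is the mixing matrix, flavour $\alpha$ is the vector $v_\alpha$ with components $U^*_{\alpha i}$, and $P_{\alpha\to\beta}=|v_\beta^\dagger Sv_\alpha|^2$. Until the last step we take $A$ diagonal, as in \cite{FV}, so that the densities $n_i=D_{ii}$ are constant. With $(i,j,l)$ a cyclic permutation of $(1,2,3)$, we write
\begin{equation}
\Delta_{ij}=m_i^2-m_j^2,\qquad\mu_{ij}=g+\kappa a_ia_j,\qquad h_i=a_i(a_j-a_l),
\end{equation}
where $h_1+h_2+h_3=0$.

\medskip
We begin with neutrinos of a single energy. The same calculation covers massless neutrinos and antineutrinos with any spectrum and any Hermitian $A$, if $U$ is understood as the matrix that diagonalizes $A$. In both cases $D=SD_0S^\dagger$. We take $D_0=\sum_\alpha N_\alpha v_\alpha v_\alpha^\dagger$, with $N_\alpha$ the net flavour densities at the source. For any other initial state one replaces the $v_\alpha$ by the eigenvectors of $D_0$.

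Put $s=\int_0^L\xi\,dL$ and $t=\kappa s$, and let a prime denote $d/dt$. Diagonal matrices commute with $A$, and $DS=SD_0$, so differentiation shows that
\begin{equation}
S=e^{-i\omega M^2L}\,e^{-itA\tr(AD_0)}\,Y(t)\,e^{-igsD_0},
\label{fact}
\end{equation}
where
\begin{equation}
iY'=AXA\,Y,\qquad X=YD_0Y^\dagger,\qquad Y(0)=1.
\label{Y}
\end{equation}
The masses, the weak interaction and the density profile have thus been removed from the non-linear problem.

The matrix $X$ obeys $iX'=[A,XAX]$. Its diagonal entries are the $n_i$, and the entries $z_l=X_{ij}$ satisfy\footnote{These are the three-wave equations of non-linear optics, and the reduction to (\ref{x}) is that of Armstrong, Bloembergen, Ducuing and Pershan \cite{ABDP}. Since $a_ia_j=(a_i-a_j)/(a_j^{-1}-a_i^{-1})$, the equation for $X$ is also a top of the kind found by Manakov \cite{Man}. Oscillation probabilities require the matrix $Y$ as well as $X$.}
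\begin{equation}
iz_l'=(a_i-a_j)(a_in_i+a_jn_j)z_l+h_lz_i^*z_j^*.
\label{z}
\end{equation}
Let $Z=z_1z_2z_3$, and define $x(t)$ by $x'=-2\im Z$ and $x(0)=0$. Then (\ref{z}) gives
\begin{equation}
|z_i|^2=|z_i(0)|^2+h_ix,
\label{MR}
\end{equation}
so that $|Z|^2$ is a polynomial $b(x)$. It also gives $iZ'=-2\eta Z+db/dx$, with $\eta=\frac12\sum_ih_in_i$. The imaginary and real parts of this equation yield $\re Z=\re Z(0)+\eta x$ and
\begin{equation}
x''=2\frac{dq}{dx},\qquad x'^2=4q(x),\qquad
q(x)=\prod_i\left(|z_i(0)|^2+h_ix\right)-\left(\re Z(0)+\eta x\right)^2.
\label{x}
\end{equation}

If $h=h_1h_2h_3$ vanishes, the second-order equation is linear with constant coefficients. Otherwise we may assume $h>0$, since exchanging two labels reverses its sign. The $h_i$ take both signs, so the points $-|z_i(0)|^2/h_i$, at which $q\leq0$, lie on both sides of the origin, at which $q\geq0$. Hence $q$ has real roots $x_1\leq0\leq x_2\leq x_3$, the cases of equality following by continuity. In terms of the Jacobi function with parameter $\ell$,
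\begin{equation}
x=x_1+(x_2-x_1)\,\mathrm{sn}^2\!\left(\sqrt{h(x_3-x_1)}\,(t-t_0)\,\Big|\,\ell\right),\qquad\ell=\frac{x_2-x_1}{x_3-x_1},
\label{sn}
\end{equation}
where $t_0$ is fixed by $x(0)=0$ and $x'(0)=-2\im Z(0)$. If the origin is a multiple root, then $x\equiv0$.

It remains to find $u=Yv_\alpha$, which satisfies $Xu=N_\alpha u$. Assume that $N_\alpha$ is a simple eigenvalue and that no $U_{\alpha i}$ vanishes. The other cases are limits of this one, because $Y$ depends continuously on $D_0$. The $i$-th diagonal cofactor of $N_\alpha-X$ is
\begin{equation}
w_{i\alpha}=(N_\alpha-n_j)(N_\alpha-n_l)-|z_i|^2=|u_i|^2\prod_{\beta\neq\alpha}(N_\alpha-N_\beta).
\label{w}
\end{equation}
Where $w_{i\alpha}\neq0$, rows $j$ and $l$ of the eigenvalue equation give
\begin{equation}
u_j=\frac{(N_\alpha-n_l)X_{ji}+X_{jl}X_{li}}{w_{i\alpha}}u_i,\qquad
u_l=\frac{(N_\alpha-n_j)X_{li}+X_{lj}X_{ji}}{w_{i\alpha}}u_i .
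\end{equation}
Together with row $i$ they imply
\begin{align}
X_{ij}u_j+X_{il}u_l&=(N_\alpha-n_i)u_i,\\
X_{ij}u_j-X_{il}u_l&=\left[(N_\alpha-n_l)|z_l|^2-(N_\alpha-n_j)|z_j|^2-ix'\right]u_i/w_{i\alpha}.
\end{align}
We insert these in $iu_i'=a_i(a_in_iu_i+a_jX_{ij}u_j+a_lX_{il}u_l)$ and use $w_{i\alpha}'=-h_ix'$. The components decouple, and we find $iu_i'/u_i=\theta_{i\alpha}+iw_{i\alpha}'/(2w_{i\alpha})$ with
\begin{equation}
\theta_{i\alpha}=a_i^2n_i+\tfrac12a_i(a_j+a_l)(N_\alpha-n_i)
+h_i\frac{(N_\alpha-n_l)|z_l|^2-(N_\alpha-n_j)|z_j|^2}{2w_{i\alpha}}.
\label{theta}
\end{equation}
Integrating and using (\ref{fact}), we conclude that \emph{for all $k$, $a_i$ and $g$, and for every profile $\xi(L)$, the exact probabilities are}
\begin{gather}
P_{\alpha\to\beta}=\Bigg|\sum_iU_{\beta i}U^*_{\alpha i}\sqrt{1-\frac{h_ix(t)}{w_{i\alpha}(0)}}\;e^{-i\Phi_{i\alpha}}\Bigg|^2,\label{prob}\\
\Phi_{i\alpha}=\frac{m_i^2L}{2E}+a_i\tr(AD_0)\,t+\int_0^t\theta_{i\alpha}\,dt .
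\end{gather}
By (\ref{MR}), $\theta_{i\alpha}$ is a ratio of two affine functions of $x$, so the last term is an elliptic integral of the third kind. Should $u_i$ vanish at some point, the formula continues through it. In fact $u_i$ is analytic, so $u_i'/u_i$ has an integer residue there and $\theta_{i\alpha}=\re(iu_i'/u_i)$ is regular, while the square root is continued analytically.

The square roots describe an effect that no phase shift can reproduce: the mass content of a neutrino born with a definite flavour itself oscillates. For constant $\xi$ and $h>0$ it does so with the length
\begin{equation}
L_*=\frac{2\,\mathrm{K}(\ell)}{|k|\,\xi\sqrt{h(x_3-x_1)}},
\label{length}
\end{equation}
where $\mathrm{K}$ is the complete elliptic integral. This length is independent of the masses, the energy and $g$. Up to a sign, $\im Z(0)$ is the Jarlskog invariant \cite{J} times $(N_e-N_\mu)(N_\mu-N_\tau)(N_\tau-N_e)$. The effect is therefore present whenever $h\neq0$, CP is violated and the three densities differ.

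When $N_\mu=N_\tau=N_x$ the solution is elementary. For $u=Yv_e$ we have $X=N_x+(N_e-N_x)uu^\dagger$, and (\ref{Y}) becomes $iu'=Bu$ with
\begin{equation}
B=N_xA^2+(N_e-N_x)\bar aA,\qquad\bar a=u^\dagger Au.
\end{equation}
As $B$ is real and diagonal, the $|u_i|$ are constant and $\bar a=\sum_ia_i|U_{ei}|^2$. It follows that $X=e^{-iBt}D_0e^{iBt}$ and $Y=e^{-iBt}e^{-it(AD_0A-B)}$. Thus \emph{the probabilities $P_{e\to\beta}$ have exactly their vacuum form, with the phases}
\begin{equation}
\Delta\Phi_{ij}=\frac{\Delta_{ij}L}{2E}-k(a_i-a_j)\Big[2(N_e-N_x)\bar a+N_x(a_i+a_j+\tr A)\Big]\int_0^L\!\xi\,dL.
\label{phase}
\end{equation}
Unlike the correction in (\ref{old}), the torsional term has no factor $m^2/E^2$ at fixed laboratory density. It survives for massless neutrinos, does not depend on the energy, and vanishes for universal couplings.

\medskip
We now allow a spread of energies, and set $\xi=1$ from here on. Dense neutrino gases are known to synchronize under the weak interaction \cite{KS,PRS}, and we show that the same mechanism protects (\ref{phase}).

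Let the source emit only $\nu_e$, with total density $N_e$. Denote the average over the spectrum by $\langle\cdot\rangle$, and suppose that $\delta=\omega-\langle\omega\rangle$ obeys $|\delta|\leq\sigma$. Assume that $p_i=|U_{ei}|^2>0$ and that the $\mu_{ij}$ are non-zero and of one sign. Put
\begin{equation}
\mu_*=\min_{i<j}p_ip_j|\mu_{ij}|,\qquad\Delta_*=\max|\Delta_{ij}|,\qquad h_*=\max|h_i|.
\end{equation}
The functions $\chi_i(\omega)=(Sv_e)_i/\sqrt{p_i}$ have $\langle|\chi_i|^2\rangle=1$. We define $c_{ij}=\langle\chi_i\chi_j^*\rangle$, $d_i=\langle\delta|\chi_i|^2\rangle$ and $\epsilon^2=\max(1-|c_{ij}|^2)$. Initially $d_i=\epsilon=0$.

If we rephase $\chi_j$ so that $c_{ij}$ is real, the Cauchy-Schwarz inequality gives $|d_i-d_j|\leq\sigma\|\chi_i-\chi_j\|\,\|\chi_i+\chi_j\|\leq2\sigma\epsilon$. Unitarity gives $\sum_ip_id_i=0$, hence $|d_i|\leq2\sigma\epsilon$. Conservation of (\ref{energy}) reads
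\begin{equation}
N_e\sum_{i<j}\mu_{ij}p_ip_j(1-|c_{ij}|^2)=\sum_im_i^2p_id_i.
\end{equation}
In modulus, the left side is at least $N_e\mu_*\epsilon^2$. The right side is unchanged by a common shift of the $m_i^2$, so it is at most $\Delta_*\sigma\epsilon$. Therefore $\epsilon\leq\Delta_*\sigma/(N_e\mu_*)$ at every distance.

Equation (\ref{D}) now takes the form
\begin{equation}
i\dot c_{ij}=\left[\langle\omega\rangle\Delta_{ij}+2\kappa N_e\bar a(a_i-a_j)\right]c_{ij}
+\Delta_{ij}\langle\delta\chi_i\chi_j^*\rangle+\kappa N_eh_lp_l(c_{il}c_{lj}-c_{ij}).
\end{equation}
Since $\|\chi_i-c_{ij}\chi_j\|\leq\epsilon$, we have $|\langle\delta\chi_i\chi_j^*\rangle|\leq|d_j|+\sigma\epsilon\leq3\sigma\epsilon$. Moreover $c_{ij}-c_{il}c_{lj}$ is the scalar product of the parts of $\chi_i$ and $\chi_j$ orthogonal to $\chi_l$, so its modulus is at most $\epsilon^2$. We integrate these two errors and use $\langle P_{e\to\beta}\rangle=\sum_{ij}U_{\beta i}U^*_{\beta j}\sqrt{p_ip_j}\,c_{ij}$, where $\sum_i|U_{\beta i}|\sqrt{p_i}\leq1$. The result is that \emph{the probability $P^{0}_{e\to\beta}$ computed from (\ref{phase}), with $N_x=0$ and $1/E$ replaced by its mean, satisfies}
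\begin{equation}
\left|\langle P_{e\to\beta}\rangle-P^0_{e\to\beta}\right|\leq\left(3+\frac{|k|h_*}{\mu_*}\right)\frac{\Delta_*^2\sigma^2}{N_e\mu_*}\,L.
\label{bound}
\end{equation}
As the density increases, the torsional phase grows while this error decreases.

\medskip
Next we ask when the problem can be solved for an arbitrary spectrum and initial state, antineutrinos included. We assume from now on that $\Delta_{12}$, $\Delta_{23}$ and $\Delta_{31}$ are non-zero and pairwise different, as the measured splittings are. The answer is governed by the condition
\begin{equation}
\Xi\equiv\Delta_{12}\,\mu_{23}\mu_{31}+\Delta_{23}\,\mu_{31}\mu_{12}+\Delta_{31}\,\mu_{12}\mu_{23}=0.
\label{Xi}
\end{equation}
It holds automatically for universal couplings. In the purely torsional model with non-zero $a_i$, it says that $a_i$ is an affine function of $m_i^2$.

Suppose that (\ref{Xi}) holds. If one $\mu_{ij}$ vanishes then so does a second. One mass eigenstate $l$ then has no off-diagonal entries in $V(D)$, and its whole spectrum $(\rho_\omega)_{ll}$ is conserved. Otherwise there is a real diagonal matrix $C$, with distinct entries, such that $C_i-C_j=\Delta_{ij}/\mu_{ij}$. This means $[C,V(D)]=[M^2,D]$. Define
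\begin{equation}
\Lambda(\lambda)=C+\int\frac{\rho_\omega\,d\omega}{\lambda-\omega},
\end{equation}
which is the Lax matrix of a Gaudin model in an external field \cite{FFT}. From (\ref{eom}),
\begin{equation}
i\dot\Lambda=[\lambda M^2+V(D),\Lambda-C]-[M^2,D]=[\lambda M^2+V(D),\Lambda].
\end{equation}
Hence $\Lambda=S\Lambda_0S^{-1}$, where $\Lambda_0$ is the initial value and $S(\lambda)$ is the solution of (\ref{S}) at $\omega=\lambda$, which is entire and invertible.

The evolution is then linearized by the factorization method of \cite{RS}. Choose a polynomial $\varphi$ with value $m_i^2$ and zero derivative at each $C_i$. Since $\Lambda=C+D/\lambda+O(\lambda^{-2})$, the matrix $\lambda\varphi(\Lambda)$ equals $\lambda M^2$ plus the off-diagonal part of $V(D)$, up to $O(\lambda^{-1})$. The matrix $S_-=S\,e^{iL\lambda\varphi(\Lambda_0)}$ obeys
\begin{equation}
i\dot S_-=[\lambda M^2+V(D)-\lambda\varphi(\Lambda)]S_-.
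\end{equation}
The bracket is analytic off the spectrum, and at infinity it tends to the constant diagonal part $\Sigma$ of $V(D)$. Therefore \emph{on any circle enclosing the spectrum}
\begin{equation}
S(\lambda)=S_-(\lambda)\,e^{-iL\lambda\varphi(\Lambda_0(\lambda))},\qquad S_-(\infty)=e^{-i\Sigma L},
\label{RH}
\end{equation}
\emph{with $S$ analytic and invertible inside and $S_-$ outside.} This is a linear Riemann-Hilbert problem containing only the initial data. Its solution is unique, because the ratio of two solutions is entire and tends to the identity. It thus determines the amplitudes at all energies and distances.

The quantities $\frac{1}{2\pi i}\oint\lambda^r\tr\varphi_l(\Lambda)\,d\lambda$ are conserved for any polynomial $\varphi_l$ and any integer $r\geq0$. If $\varphi_l$ has derivative $\delta_{il}$ at $C_i$, their term of lowest order in the density is $\int\omega^r(\rho_\omega)_{ll}\,d\omega$. So every moment of the spectrum of every mass eigenstate extends to a conservation law.

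\medskip
Finally we prove the converse, now allowing $A$ to be any Hermitian matrix. The strategy is Poincar\'e's \cite{Poi}, in the form used for wave systems by Zakharov and Schulman \cite{ZS}.

Write $e_{ij}(\omega)=(\rho_\omega)_{ji}$, and let $I,J,K$ denote ordered pairs of indices. An \emph{observable of degree} $r$ is
\begin{equation}
F_r=\frac1{r!}\sum_{I_1,\dots,I_r}\int f_{I_1\dots I_r}(\omega_1,\dots,\omega_r)\,e_{I_1}(\omega_1)\cdots e_{I_r}(\omega_r)\,d^r\omega,
\end{equation}
with a symmetric kernel that is continuous for non-zero arguments. A \emph{conservation law} is a finite or formal sum of observables whose derivative vanishes, degree by degree, in all states. We call it \emph{hidden} if it is not a series in $\mathcal{E}$, the charges $\tr(QD)$ and observables of $\tr\rho_\omega$. The laws just found are hidden for moments of order two or more. The eigenvalues of each $\rho_\omega$, which any Hamiltonian preserves, are not observables in this sense.

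Let $F_r+F_{r+1}+\dots$ be a conservation law, and evaluate it on states made of $r+2$ lines $\omega_p$, with matrix elements $e^p_I$. Equation (\ref{eom}) becomes $i\dot F=\{F,\mathcal{E}\}$, where
\begin{equation}
\{e^p_{ij},e^{p'}_{i'j'}\}=\delta_{pp'}\left(\delta_{ji'}e^p_{ij'}-\delta_{j'i}e^p_{i'j}\right).
\end{equation}
Physical states form an open set, so conservation is an identity between polynomials. We discard every monomial having two factors from the same line. This is consistent, because the bracket of such a monomial with anything consists again of such monomials. Then
\begin{equation}
\mathcal{E}_2=\sum_{p<p'}\sum_{I,J}V_{I,J}\,e^p_Ie^{p'}_J,\qquad
V_{ij,i'j'}=g\,\delta_{ij'}\delta_{i'j}+\kappa\left(A_{ij}A_{i'j'}+A_{ij'}A_{i'j}\right),
\label{V}
\end{equation}
and the three lowest degrees give
\begin{equation}
\{F_r,\mathcal{E}_1\}=0,\qquad
\{F_{r+1},\mathcal{E}_1\}+\{F_r,\mathcal{E}_2\}=0,\qquad
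\{F_{r+2},\mathcal{E}_1\}+\{F_{r+1},\mathcal{E}_2\}=0.
\label{three}
\end{equation}

The operation $\{\mathcal{E}_1,\cdot\}$ multiplies a monomial by its frequency, the sum of $\Delta_I\omega_p$ over its factors. This linear form is non-zero unless all the factors are diagonal. By continuity of the kernel, the first equation shows that $F_r$ contains only diagonal factors.

Let $\mathcal{W}$ be the part of $\mathcal{E}_2$ containing off-diagonal factors. Divide each of its monomials by its frequency to obtain $\mathcal{G}$, so that $\{\mathcal{E}_1,\mathcal{G}\}=\mathcal{W}$. We work on the dense open set where these denominators do not vanish. There the second equation says that $F_{r+1}-\{F_r,\mathcal{G}\}$ commutes with $\mathcal{E}_1$, so it too is diagonal. A bracket with a diagonal polynomial preserves the number of off-diagonal factors. Consequently the terms of $\{F_{r+1},\mathcal{E}_2\}$ with three such factors all come from $\{\{F_r,\mathcal{G}\},\mathcal{W}\}$, and the Jacobi identity gives
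\begin{equation}
2\{\{F_r,\mathcal{G}\},\mathcal{W}\}=\{F_r,\{\mathcal{G},\mathcal{W}\}\}-\{\{\{F_r,\mathcal{G}\},\mathcal{G}\},\mathcal{E}_1\}.
\label{Jac}
\end{equation}

Choose one diagonal factor on each of the $r-1$ lines $p\geq4$, and call their product $\Pi$. Let $f_i(\omega)$ be the kernel of $F_r$ with these $r-1$ arguments fixed and the remaining label equal to $ii$, and put $\phi_{ij}=f_i-f_j$. For off-diagonal $I,J,K$ set $y_1=\Delta_I\omega_1$, $y_2=\Delta_J\omega_2$ and $y_3=\Delta_K\omega_3$. We take the coefficient of $e^1_Ie^2_Je^3_K\Pi$ in the third equation of (\ref{three}), on the plane $y_1+y_2+y_3=0$. The brackets with $\mathcal{E}_1$ drop out, and (\ref{Jac}) leaves
\begin{equation}
T_{IJK}\left[\phi_I(\omega_1)+\phi_J(\omega_2)+\phi_K(\omega_3)\right]=0,
\label{key}
\end{equation}
where the rational function $2T_{IJK}$ is the coefficient of $e^1_Ie^2_Je^3_K$ in $\{\mathcal{G},\mathcal{W}\}$.

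To compute it, consider the terms in which the bracket acts on line 1. The factor $\mathcal{G}$ joins this line either to line 2 or to line 3. On the plane the two choices contribute equally, since they have opposite brackets and opposite denominators. If $I=ij$ and $l$ is the third index, the contribution to $T_{IJK}$ is
\begin{equation}
\Delta_{ij}\left(\frac{V_{il,J}V_{lj,K}}{\Delta_{lj}y_2-\Delta_{il}y_3}-\frac{V_{lj,J}V_{il,K}}{\Delta_{il}y_2-\Delta_{lj}y_3}\right),
\label{T}
\end{equation}
plus terms with denominator $y_2$ or $y_3$, which come from diagonal factors. Lines 2 and 3 contribute by cyclic permutation.

The poles displayed in (\ref{T}) lie where $(y_1,y_2,y_3)$ is proportional to a permutation of $(\Delta_{12},\Delta_{23},\Delta_{31})$. By our assumption on the masses these six directions are distinct. The unpermuted one is $\zeta=0$, where on the plane
\begin{equation}
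\zeta=\Delta_{31}y_2-\Delta_{23}y_3=\Delta_{12}y_3-\Delta_{31}y_1=\Delta_{23}y_1-\Delta_{12}y_2.
\end{equation}
Reading off the coefficient of $1/\zeta$ in $T_{IJK}$, we get
\begin{align}
\mathcal{R}_{IJK}={}&\Delta_{12}\left(\delta_{I,12}V_{32,J}V_{13,K}-\delta_{I,21}V_{23,J}V_{31,K}\right)\nonumber\\
&+\Delta_{23}\left(\delta_{J,23}V_{13,K}V_{21,I}-\delta_{J,32}V_{31,K}V_{12,I}\right)\nonumber\\
&+\Delta_{31}\left(\delta_{K,31}V_{21,I}V_{32,J}-\delta_{K,13}V_{12,I}V_{23,J}\right).
\end{align}

Call the couplings \emph{exceptional} if $T_{IJK}$ vanishes identically on the plane whenever $I,J,K$ involve three different pairs of indices. For diagonal $A$ we find $\mathcal{R}_{12,23,31}=\Xi$, so exceptional couplings satisfy (\ref{Xi}). For non-diagonal $A$, label the states so that $A_{12}\neq0$. From (\ref{V}),
\begin{equation}
\mathcal{R}_{12,31,23}=4\kappa^2\Delta_{12}|A_{13}A_{23}|^2,\qquad
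\mathcal{R}_{12,13,32}=\kappa^2\Delta_{12}(A_{13}A_{32}+A_{12}A_{33})^2.
\end{equation}
If the couplings are exceptional, the first expression vanishes for every labelling of the states, which forces $A_{13}=A_{23}=0$. The second then forces $A_{33}=0$. With these values $\mathcal{R}_{21,23,31}=-2g\kappa\Delta_{12}A_{21}^2$, so $g=0$ and the third mass eigenstate does not interact at all.

Suppose now that the couplings are not exceptional. Then one of these $T_{IJK}$ is non-zero on a dense subset of the plane. By continuity, the bracket in (\ref{key}) vanishes for all non-zero $y_p$ with zero sum. Regard its three terms as functions of the $y_p$, and compare the points $(y_1+y,y_2,y_3)$ and $(y_1,y_2+y,y_3)$. The increments of $\phi_I$ and $\phi_J$ over a step $y$ are equal and independent of the starting points, and the same holds for $\phi_K$. This common increment is additive and continuous in $y$, hence linear. Therefore
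\begin{equation}
f_i(\omega)=f_0(\omega)+c\,\omega m_i^2+Q_i
\end{equation}
with constants $c$ and $Q_i$. Next, the coefficient of $e^1_{ij}e^2_{ij}\Pi$ in the second equation of (\ref{three}), at $\omega_2=-\omega_1$, gives $4\kappa A_{ij}^2(Q_i-Q_j)=0$. So $Q=\mathrm{diag}(Q_i)$ commutes with $A$.

In each of its arguments, the kernel of $F_r$ is thus a multiple of the identity plus an element of a fixed finite-dimensional space, spanned by $\omega M^2$ and the matrices $Q$. We expand in a basis of this space modulo the identity, one argument after another. The coefficients are linear combinations of values of the kernel, so they remain continuous and keep the same property in the other arguments. It follows that $F_r$ is a polynomial in $\mathcal{E}_1$ and the $\tr(QD)$, with observables of $\tr\rho_\omega$ as coefficients. Replacing $\mathcal{E}_1$ by $\mathcal{E}$ in this polynomial gives a conservation law that is not hidden. Subtracting it raises the lowest degree, and by iteration the original law is not hidden either.

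We have proved the following classification. \emph{Equation (\ref{eom}) with $\xi=1$ has a hidden conservation law if and only if either $A$ is diagonal in the mass basis and $\Xi=0$, or $g=0$ and a row of $A$ vanishes. In these cases it has infinitely many.} The second case is trivial, since one mass eigenstate is free and its whole spectrum is conserved.

The obstruction has a physical meaning. For diagonal $A$, (\ref{T}) gives exactly $T_{12,23,31}=\Xi/\zeta$. This is the second-order amplitude for three neutrinos to permute their mass eigenstates cyclically, a process that is resonant when
\begin{equation}
\frac{\Delta_{12}}{E_1}+\frac{\Delta_{23}}{E_2}+\frac{\Delta_{31}}{E_3}=0.
\end{equation}
For the weak interaction its three contributions cancel. Torsion with $\Xi\neq0$ spoils the cancellation and opens a resonance that has no two-flavour counterpart.

\section{Conclusion}
We have solved the non-linear problem of torsion-induced oscillations for three flavours of monochromatic or massless neutrinos. The probabilities (\ref{prob}) hold for all values of the constants of \cite{FV} and for any density profile. They show that torsion modulates the mixing as well as the phases, over the length (\ref{length}). When the muon and tau densities are equal, electron neutrinos oscillate with the phase (\ref{phase}), whose torsional part is free of the mass suppression in (\ref{old}).

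For a spread of energies, that phase remains accurate at high density under the hypotheses of (\ref{bound}). The hidden conservation laws of the weak interaction extend to torsion precisely for mass-diagonal couplings obeying (\ref{Xi}), apart from the case of a free eigenstate. When that relation holds and no $\mu_{ij}$ vanishes, the whole evolution reduces to the linear problem (\ref{RH}).

These results are exact for the mean-field equation (\ref{eom}). They do not include collisions, the charged-current potential of ordinary matter, or perturbations that break the assumed angular and spatial symmetry. The size of the effects depends on the products $ka_ia_j$, which have to be fixed by observation.

\begin{thebibliography}{99}
\bibitem{P} B. Pontecorvo, Sov. Phys. JETP \textbf{26}, 984 (1968).
\bibitem{W} L. Wolfenstein, Phys. Rev. D \textbf{17}, 2369 (1978).
\bibitem{MS} S. P. Mikheyev, A. Yu. Smirnov, Sov. J. Nucl. Phys. \textbf{42}, 913 (1985).
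\bibitem{HHKN} F. W. Hehl, P. von der Heyde, G. D. Kerlick, J. M. Nester, Rev. Mod. Phys. \textbf{48}, 393 (1976).
\bibitem{DG} V. De Sabbata, M. Gasperini, Nuovo Cim. A \textbf{65}, 479 (1981).
\bibitem{AS} M. Alimohammadi, A. Shariati, arXiv:gr-qc/9808066.
\bibitem{ADR} M. Adak, T. Dereli, L. H. Ryder, arXiv:gr-qc/0103046.
\bibitem{FV} L. Fabbri, S. Vignolo, arXiv:1504.03545.
\bibitem{CL} S. Chakrabarty, A. Lahiri, Eur. Phys. J. C \textbf{79}, 697 (2019).
\bibitem{BGL} R. Barick, I. Ghose, A. Lahiri, arXiv:2302.10945; I. Ghose, A. Lahiri, arXiv:2606.26676.
\bibitem{Cap} A. Capolupo, S. Monda, G. Pisacane, A. Quaranta, R. Serao, arXiv:2606.00617.
\bibitem{GL} I. Ghose, A. Lahiri, arXiv:2502.17570.
\bibitem{BMS} M. Blennow, A. Mirizzi, P. D. Serpico, arXiv:0810.2297.
\bibitem{DDS} A. Das, A. Dighe, M. Sen, arXiv:1705.00468; A. Dighe, M. Sen, arXiv:1709.06858.
\bibitem{Ab} S. Abbar, Phys. Rev. D \textbf{107}, 103002 (2023).
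\bibitem{KS} V. A. Kosteleck\'y, S. Samuel, arXiv:hep-ph/9506262.
\bibitem{PBKY} Y. Pehlivan, A. B. Balantekin, T. Kajino, T. Yoshida, arXiv:1105.1182.
\bibitem{PBK} Y. Pehlivan, A. B. Balantekin, T. Kajino, arXiv:1406.5489.
\bibitem{FR} D. F. G. Fiorillo, G. G. Raffelt, arXiv:2301.09650.
\bibitem{SR} G. Sigl, G. Raffelt, Nucl. Phys. B \textbf{406}, 423 (1993).
\bibitem{ABDP} J. A. Armstrong, N. Bloembergen, J. Ducuing, P. S. Pershan, Phys. Rev. \textbf{127}, 1918 (1962).
\bibitem{Man} S. V. Manakov, Funct. Anal. Appl. \textbf{10}, 328 (1976).
\bibitem{J} C. Jarlskog, Phys. Rev. Lett. \textbf{55}, 1039 (1985).
\bibitem{PRS} S. Pastor, G. G. Raffelt, D. V. Semikoz, Phys. Rev. D \textbf{65}, 053011 (2002).
\bibitem{FFT} B. Feigin, E. Frenkel, V. Toledano Laredo, arXiv:math/0612798; L. Rybnikov, arXiv:math/0606380.
\bibitem{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, Invent. Math. \textbf{54}, 81 (1979); \textbf{63}, 423 (1981).
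\bibitem{Poi} H. Poincar\'e, \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, vol. I (Gauthier-Villars, 1892).
\bibitem{ZS} V. E. Zakharov, E. I. Schulman, Physica D \textbf{29}, 283 (1988).
\end{thebibliography}
\end{document}
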